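# Positive Bidiagonal Factorizations: A Maximum-Height Criterion and Short Proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T=L_1\cdots L_pU_q\cdots U_1$ be a positive bidiagonal factorization (PBF) of a semi-infinite, possibly unbounded matrix. Mañas proved that every cyclic product of the factors again has a PBF, and he determined which cyclic products can be refactorized with minimum height span. We give a shorter proof of this theorem and of the principal structural results that accompany it.

First, an arbitrary arrangement of the factors can be refactorized with minimum height span exactly when its maximum height is below $(p+q)/\gcd(p,q)$. Second, one block elimination gives both the height-block and the $q$-state continued fractions. Third, one Hankel lemma gives both the radial Stieltjes measures and the star-shaped finite spectra, without planar networks or the spectral theory of totally nonnegative matrices.

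## 1. Introduction

A Jacobi matrix $LU$ with positive bidiagonal factors has three classical properties. The reversed product $UL$ has a factorization of the same kind. Both products occur in the square of a two-diagonal matrix. The factor coefficients are those of a Stieltjes continued fraction.

Mañas [7] extended all three properties to

$$T=L_1\cdots L_pU_q\cdots U_1 \tag{1.1}$$

for arbitrary $p,q\ge1$. His central result is the refactorization theorem, stated in two parts as [7, Theorems 2.3 and 2.8]. Theorem 2.4 below contains both parts. We also reprove the continued-fraction, moment and spectral theorems that accompany it. The simplifications fall into three groups.

1. *The maximum height decides refactorization.* An exchange $UL=\widetilde L\widetilde U$ raises one height by $R=(p+q)/\gcd(p,q)$. A height of at least $R$ is therefore an obstruction, and if there is none it suffices to keep exchanging at a lowest point. This replaces the classification of minimizing words, the prefix-dominance criterion and the case analysis in [7]. One labelling of lattice edges replaces the two separate proofs of independence of the exchange sequence.

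2. *One elimination gives both continued fractions.* In [7], one fraction is a limit of finite Schur complements and the other comes from a last-exit decomposition of paths. They are two instances of Theorem 3.1.

3. *Hankel positivity gives both the measures and the spectra.* In [7], the former use the Lindström–Gessel–Viennot lemma and the latter use the eigenvalue theorem for totally nonnegative matrices. Here both follow from Lemma 4.2. A single row operation then yields the Christoffel transformation between consecutive cyclic products (Theorem 4.4).

Beyond elementary linear algebra, only the theorems of Stieltjes and Weierstrass are used, and only for the representing measures. We do not revisit the further developments in [7]: analytic estimates for convergents, Fourier lifts, the fixed-multiplier Christoffel rectangle, the imported Favard and strong-normality results, the special families and the Lax flows.

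Several ingredients have precedents. The local exchange is Rutishauser's qd step, used here in its differential form [4]. Propagating labels by a local rule is the idea of Fomin's growth diagrams [5]. Such a grid also occurs in [7, Proposition 6.28], but is not used there to prove the refactorization theorem. The sequel [8] again obtains independence by commuting exchanges. The description of Christoffel words by residues is classical [2]. Fernández and Ibáñez [3] reach these words by adjacent transpositions through a comparison of letter positions.

The sparse matrices and Lemma 4.1 follow [7]. The nonnegativity half of Lemma 4.2 is the production-matrix argument of Pétréolle, Sokal and Zhu [11, Section 9.2]. McMillen [9] reduced scalar two-diagonal matrices to their smallest cyclic block and applied the theory of oscillatory matrices. We keep his reduction and replace that theory by the Hankel pencil familiar from Gaussian quadrature. Block Hessenberg elimination is standard in matrix-analytic methods [10], and related fractions for banded operators appear in [6].

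Section 2 proves the refactorization theorem and constructs the sparse matrices. Section 3 treats the continued fractions. Section 4 treats moments, spectra and Christoffel transformations.

## 2. Refactorization, heights, and sparse matrices

This section proves the main theorem for an arbitrary initial order of the factors. Put

$$M=p+q,\qquad d=\gcd(p,q),\qquad P=p/d,\qquad Q=q/d,\qquad R=P+Q.$$

Matrices are indexed from $0$ and act on the space of all complex sequences. A *lower factor* is a bidiagonal matrix with $L_{n,n}=1$ and $L_{n+1,n}=\ell_n>0$. An *upper factor* is a bidiagonal matrix with $U_{n,n}=u_n>0$ and $U_{n,n+1}=1$. The numbers $\ell_n,u_n$ are the *coefficients*, and the fixed ones are the *normalizing entries*.

A *factor list* $F_1,\dots,F_M$ consists of $p$ lower and $q$ upper factors in any order. Its *word* in the letters $L,U$ records their types. The *prescribed list* is the one in (1.1). For $1\le a\le M$, the *cyclic product* $T_{(a)}$ is the product of the rotation of the prescribed list that starts at its $a$-th factor.

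### 2.1. Adjacent exchanges

**Lemma 2.1 (Exchange).** *For an upper factor $U$ and a lower factor $L$, there are unique lower and upper factors with $UL=\widetilde L\widetilde U$. Their coefficients are bounded if those of $U$ and $L$ are.*

*Proof.* With $\widetilde\ell_{-1}=0$, the identity says

$$\widetilde u_n+\widetilde\ell_{n-1}=u_n+\ell_n,\qquad \widetilde\ell_n\widetilde u_n=u_{n+1}\ell_n .$$

In terms of $\delta_n=u_n-\widetilde\ell_{n-1}$, it becomes

$$\delta_0=u_0,\qquad \widetilde u_n=\delta_n+\ell_n,\qquad \widetilde\ell_n=\frac{u_{n+1}\ell_n}{\widetilde u_n},\qquad \delta_{n+1}=\frac{u_{n+1}\delta_n}{\widetilde u_n}.$$

This recursion has a unique solution, which is positive. The first equation then gives boundedness. ∎

An *exchange* replaces an adjacent pair $U,L$ in a list by $\widetilde L,\widetilde U$.

**Lemma 2.2 (The word determines the factors).** *Two lists obtained by exchanges from the same list are equal if their words are equal.*

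*Proof.* Draw the initial word as a lattice path from $(0,0)$ to $(p,q)$, with $L$ an east step and $U$ a north step. Label its edges by the factors.

Visit the unit squares of $[0,p]\times[0,q]$ below the path, row by row from the top and from left to right in each row. The west and north sides of the current square lie on the path or on earlier squares, so they already carry labels $U$ and $L$. Give its south and east sides, so far unlabelled, the labels $\widetilde L$ and $\widetilde U$.

An exchange moves a path across one of these squares and, by Lemma 2.1, produces exactly the labels of the two new edges. After any sequence of exchanges, the factors are therefore the labels along the current path. ∎

### 2.2. The maximum-height criterion

**Definition 2.3 (Heights).** The *heights* $\eta_0,\dots,\eta_M$ of a word start at $\eta_0=0$, increase by $Q$ at each $L$, and decrease by $P$ at each $U$. Thus $\eta_M=0$. The *span* is $\max_k\eta_k-\min_k\eta_k$.

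Since $-P\equiv Q\pmod R$, every word satisfies

$$\eta_k\equiv kQ\pmod R. \tag{2.1}$$

As $\gcd(Q,R)=1$, the heights meet every residue class, so the span is at least $R-1$.

The remainders of $kQ$ modulo $R$, for $0\le k\le M$, have increments $Q$ or $-P$ and end at $0$. They are therefore the heights of a word $\sigma_{\min}$ with $p$ letters $L$ and $q$ letters $U$. This word, the $d$-th power of a lower Christoffel word, has the minimum span $R-1$. By (2.1), it is the only word with all heights in $[0,R)$.

**Theorem 2.4 (Positive refactorization).** *Start from any factor list, with heights $\eta_k$.*

*(i) Exchanges transform it into a list with word $L^pU^q$. In particular, every cyclic product has a PBF.*

*(ii) The following conditions are equivalent:*

- *(a) exchanges can reach the word $\sigma_{\min}$;*
- *(b) exchanges can reach some word of span $R-1$;*
- *(c) $\max_k\eta_k<R$.*

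*(iii) For the list of $T_{(a)}$, these conditions hold exactly when $a$ belongs to*

$$\mathcal A_{\rm cyc}=\bigl\{a:\ p+1-\lceil P/Q\rceil\le a\le\min\{M,\ p+1+\lceil Q/P\rceil\}\bigr\}.$$

*The final factors in (i) and (ii)(a) are normalized and positive, have the original product, and do not depend on the exchanges used. Their coefficients are bounded if the original ones are.*

*Proof.* An exchange in positions $k,k+1$ raises $\eta_k$ by $R$ and changes no other height. No height can exceed $pQ$, so every sequence of exchanges is finite. The only word admitting no exchange is $L^pU^q$. This proves (i).

In (ii), (a) implies (b). A word of span $R-1$ has all heights below $R$, because its first height is $0$. Exchanges never lower a height, so (b) implies (c).

Assume (c). If some height is negative, choose $k$ with $\eta_k$ minimal. Then $0<k<M$, and the letters in positions $k,k+1$ are $U,L$. Exchanging them preserves (c), since $\eta_k+R<R$. Repeat until no height is negative. All heights now lie in $[0,R)$, so the word is $\sigma_{\min}$.

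For (iii), rotating $L^pU^q$ subtracts the height at the cut from every height. The peak comes after $p$ letters and the cut after $a-1$ letters. The maximum height for $T_{(a)}$ is therefore

$$(p+1-a)Q\quad\text{if }a\le p+1,\qquad\quad (a-p-1)P\quad\text{if }a\ge p+1 .$$

For an integer $j$, the inequality $jQ<P+Q$ means $j\le\lceil P/Q\rceil$, and $jP<P+Q$ means $j\le\lceil Q/P\rceil$. This gives (iii).

The final assertions are Lemmas 2.1 and 2.2. ∎

For example, if $(p,q)=(3,2)$, the maximum heights for $a=1,\dots,5$ are $6,4,2,0,3$. Since $R=5$, we get $\mathcal A_{\rm cyc}=\{2,3,4,5\}$.

### 2.3. The sparse matrix of a factor list

Extend a factor list and its heights $M$-periodically. A *state* is a pair $(k,n)\in\mathbb Z/M\mathbb Z\times\mathbb N_0$. It lies in *copy* $k$ and has *height* $Rn+\eta_k$. Order the states by height and then by $k\in\{0,\dots,M-1\}$. Define

$$\mathscr H_{(k,n),(k+1,n')}=(F_{k+1})_{n,n'},$$

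with all other entries zero, and let $\Pi$ be the projection onto copy $0$. For $a\in\mathcal A_{\rm cyc}$, write $\mathscr H_{(a)}$ for the matrix of the refactorization of $T_{(a)}$ with word $\sigma_{\min}$.

**Proposition 2.5 (Two diagonals and the projected resolvent).**

*(i) In $\mathscr H$, normalizing entries lead from height $h$ to $h+Q$, and coefficients lead from $h$ to $h-P$. There are at most $d$ states of height $h$, and exactly $d$ if $h>\max_k\eta_k-R$.*

*(ii) In $\mathscr H_{(a)}$, all heights are nonnegative and each $h\ge0$ carries $d$ states. The block $(h,h+Q)$ is a permutation matrix. For $h\ge P$, the block $(h,h-P)$ is a permutation matrix times a positive diagonal matrix. All other blocks vanish.*

*(iii) The identity*

$$\Pi(I-\tau\mathscr H)^{-1}\Pi^{\mathsf T}=(I-\tau^MF_1\cdots F_M)^{-1} \tag{2.2}$$

*holds for formal power series, and for bounded operators whenever both inverses exist.*

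*Proof.* A normalizing entry has $n'=n$ in a lower factor and $n'=n+1$ in an upper factor. The height changes by $Q$ or by $R-P=Q$, respectively. The coefficient in the same row lies one column to the left, if that column exists, and gives the change $Q-R=-P$.

By (2.1), copy $k$ has a state of height $h$ exactly when $kQ\equiv h\pmod R$ and $h>\eta_k-R$. The congruence has $d$ solutions modulo $M$. This proves (i).

For (ii), use $0\le\eta_k<R$ and note that $k\mapsto k+1$ maps the solutions for $h$ bijectively onto those for $h+Q\equiv h-P$.

For (iii), write $(I-\tau\mathscr H)x=\Pi^{\mathsf T}f$ copy by copy:

$$x_0=f+\tau F_1x_1,\qquad x_k=\tau F_{k+1}x_{k+1}\quad(k\ne0).$$

Substitution gives $(I-\tau^MF_1\cdots F_M)x_0=f$. ∎

## 3. Matrix continued fractions

This section derives both continued fractions from one formula. Positivity of the coefficients is not needed.

Take a list with nonnegative heights, such as the prescribed list or one with word $\sigma_{\min}$. Fix an integer $w\ge Q$, and let block $m$ consist of the states with heights in $[mw,(m+1)w)$. Write $\mathscr H_{m,n}$ for the resulting blocks of $\mathscr H$, and put $\mathsf B_m=\mathscr H_{m,m+1}$. By Proposition 2.5, $\mathscr H_{m,n}=0$ for $n>m+1$. For $j\ge1$, the block $\mathscr H_{m+j,m}$ vanishes unless $j$ is $\lfloor P/w\rfloor$ or $\lceil P/w\rceil$.

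Let $\mathscr H^{\langle m\rangle}$ be the principal submatrix on the blocks $m,m+1,\dots$. Its resolvent $(I-\tau\mathscr H^{\langle m\rangle})^{-1}$ exists in the ring of power series with banded matrix coefficients. Denote its leading block by $\Phi_m(\tau)$.

**Theorem 3.1 (Continued fraction for any block width).** *For every $m\ge0$,*

$$\Phi_m^{-1}=I-\tau\mathscr H_{m,m}-\sum_{j\ge1}\tau^{j+1}(\mathsf B_m\Phi_{m+1})\cdots(\mathsf B_{m+j-1}\Phi_{m+j})\,\mathscr H_{m+j,m}. \tag{3.1}$$

*Proof.* Let $Z_m=(Z_{m,n})_{n\ge m}$ be the first block row of the resolvent. Thus $Z_{m,m}=\Phi_m$ and $Z_m(I-\tau\mathscr H^{\langle m\rangle})=(I,0,\dots)$. The columns $n>m$ of this equation say

$$(Z_{m,n})_{n>m}\,(I-\tau\mathscr H^{\langle m+1\rangle})=(\tau\Phi_m\mathsf B_m,0,\dots).$$

Hence $Z_{m,n}=\tau\Phi_m\mathsf B_mZ_{m+1,n}$ for $n>m$, and iteration gives

$$Z_{m,m+j}=\tau^j\Phi_m(\mathsf B_m\Phi_{m+1})\cdots(\mathsf B_{m+j-1}\Phi_{m+j}).$$

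Substitute this into column $m$, which reads $\Phi_m-\tau\sum_{j\ge0}Z_{m,m+j}\mathscr H_{m+j,m}=I$. ∎

For $w=\max(P,Q)$, the matrix is block tridiagonal and (3.1) is the height-block fraction of [7, Theorem 3.20]:

$$\Phi_m=\bigl(I-\tau\mathscr H_{m,m}-\tau^2\mathsf B_m\Phi_{m+1}\mathscr H_{m+1,m}\bigr)^{-1}.$$

The same proof applies to the truncation after block $N$, with $\Phi_{N+1}=0$. The resulting convergent differs from $\Phi_m$ by $O(\tau^{2(N-m+1)})$, since reaching block $N+1$ and returning takes at least $2(N-m+1)$ steps.

For $w=Q$ and the prescribed list, every block $m\ge p$ has $q$ states, and (3.1) is the $q$-state recursion of [7, Theorem 4.2]. When $q=1$, all blocks are scalar and it is the $p$-branched Stieltjes fraction.

Finally, (2.2) with $\tau^M=z^{-1}$ expresses $(zI-T)^{-1}$ as $z^{-1}\Pi(I-\tau\mathscr H)^{-1}\Pi^{\mathsf T}$. The Weyl matrix is its leading $q\times p$ block, up to the constant initial-condition matrices.

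## 4. Moment systems, star spectra, and Christoffel transformations

This section attaches moment functionals to the matrices above, proves their positivity, and relates the functionals of consecutive cyclic products. Let $E_r$ be the projection onto the first $r$ coordinates. For a banded matrix $J$, define a $q\times p$ matrix of linear functionals by

$$\Psi_J(x^n)=E_qJ^nE_p^{\mathsf T}.$$

### 4.1. Moment functionals and Hankel positivity

**Lemma 4.1 (Recurrence matrices).** *Let $J=\mathscr H_{(a)}$ and $\delta=d$, or let $J$ be the product of a factor list and $\delta=1$. Let $\mathscr X$ have block rows $E_qJ^u$ and $\mathscr Y$ have block columns $J^vE_p^{\mathsf T}$, for $u,v\ge0$. In $\delta\times\delta$ blocks, $\mathscr X$ is lower triangular and $\mathscr Y$ is upper triangular, with invertible diagonal blocks. With $\Lambda$ the shift $(\Lambda f)_n=f_{n+1}$,*

$$[\Psi_J(x^{u+v})]_{u,v\ge0}=\mathscr X\mathscr Y,\qquad J=\mathscr X^{-1}\Lambda^q\mathscr X=\mathscr Y(\Lambda^{\mathsf T})^p\mathscr Y^{-1}.$$

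*Thus the leading moment minors of orders $\delta,2\delta,\dots$ are nonzero, and $J$ is the mixed-type recurrence matrix of $\Psi_J$.*

*Proof.* The matrix $J$ has $q/\delta$ block superdiagonals and $p/\delta$ block subdiagonals, and the outermost ones consist of invertible blocks. For $0\le j<q/\delta$, block row $uq/\delta+j$ of $\mathscr X$ is block row $j$ of $J^u$. It ends in block column $uq/\delta+j$ with a product of those invertible blocks. The argument for $\mathscr Y$ is the transpose. The moment factorization and the identities $\mathscr XJ=\Lambda^q\mathscr X$ and $J\mathscr Y=\mathscr Y(\Lambda^{\mathsf T})^p$ follow from the definitions. ∎

The next lemma treats infinite and truncated factors together. Call a matrix *coefficientwise totally nonnegative* (CTN) if all its minors are sums of monomials in the factor coefficients.

**Lemma 4.2 (Hankel positivity).** *Fix a factor list and an $M$-periodic sequence $n_k\in\{1,2,\dots,\infty\}$. Let $G_k$ be the leading $n_{k-1}\times n_k$ submatrix of $F_k$. For $s\ge0$ and $m\ge1$, the Hankel matrix*

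$$H_m^{(s)}=\bigl[(G_1G_2\cdots G_{s+M(i+j)})_{0,0}\bigr]_{0\le i,j<m}$$

*is CTN. Its determinant is positive if $m\le\min_kn_k$.*

*Proof.* Only the identity permutation can contribute to a minor of a bidiagonal matrix, so each $G_k$ is CTN. By Cauchy–Binet, a product of CTN matrices is CTN, and each of its minors is at least any one term of the expansion. All expansions below are finite because the factors are banded.

Put $C=G_1\cdots G_M$, $G=G_1\cdots G_s$ and $C'=G_{s+1}\cdots G_{s+M}$. Let $X_m$ have rows $e_0^{\mathsf T}C^i$ and $Y_m$ have columns $(C')^ie_0$, for $0\le i<m$. Then

$$H_m^{(s)}=X_mGY_m,\qquad X_{m+1}=\begin{bmatrix}e_0^{\mathsf T}\\ X_mC\end{bmatrix}. \tag{4.1}$$

Placing $e_0^{\mathsf T}$ on top of a matrix creates only minors equal to $0$, $1$ or an old minor. By induction $X_m$ is CTN. So is $Y_m$, by transposition, and hence so is $H_m^{(s)}$.

Let $x_m,y_m$ be the leading minors of order $m$ of $X_m,Y_m$. Put $\alpha=\{0,\dots,m-1\}$ and $\beta=\{1,\dots,m\}$. For $m<\min_kn_k$, (4.1) gives

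$$x_{m+1}\ge x_m\det C[\alpha,\beta].$$

The last minor is positive. Indeed, choose one upper factor in $C$, and take its submatrix $[\alpha,\beta]$, the submatrices $[\alpha,\alpha]$ of the earlier factors, and the submatrices $[\beta,\beta]$ of the later ones. All are triangular with positive diagonal.

Since $x_1=1$, it follows that $x_m>0$ for $m\le\min_kn_k$. The transposed argument, using a lower factor, gives $y_m>0$. Finally,

$$\det H_m^{(s)}\ge x_m\,y_m\prod_{k=1}^s\det G_k[\alpha,\alpha]>0.\qquad∎$$

**Theorem 4.3 (Radial measures and finite spectra).**

*(i) For any factor list and $k,s\ge0$, put $\mu_j=(F_{k+1}\cdots F_{k+s+Mj})_{0,0}$. The matrix $[\mu_{i+j}]$ is CTN, and all leading principal minors of $[\mu_{i+j}]$ and $[\mu_{i+j+1}]$ are positive. The $\mu_j$ are the moments of a positive measure on $[0,\infty)$ with infinite support. For bounded coefficients, this measure is unique and compactly supported.*

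*(ii) The moments of each entry of $\Psi_{\mathscr H_{(a)}}$ vanish outside one residue class modulo $M$. On that class they form a sequence as in (i).*

*(iii) Let $K$ be the principal submatrix of $\mathscr H_{(a)}$ on heights $0,\dots,N$, and put $m=\lfloor(N+1)/R\rfloor$. Let $C_k$, of order $n_k$, be the diagonal block of $K^M$ on copy $k$. There is a monic polynomial $\mathcal P$ of degree $m$, with positive simple zeros, such that*

$$\det(\lambda I-K)=\lambda^{d(N+1)-Mm}\,\mathcal P(\lambda^M),\qquad \det(yI-C_k)=y^{n_k-m}\,\mathcal P(y).$$

*In particular, the nonzero eigenvalues of $K$ lie on the $M$ rays through the $M$-th roots of unity.*

*Proof.* (i) Apply Lemma 4.2 to the rotated list, with all $n_k=\infty$ and with the shifts $s$ and $s+M$. Stieltjes' theorem [1] states that positivity of these two families of leading minors gives a representing measure on $[0,\infty)$ with infinite support. If all coefficients are at most $\Gamma$, row sums give $\mu_j\le(1+\Gamma)^{s+Mj}$. Every representing measure is then supported in $[0,(1+\Gamma)^M]$, and Weierstrass approximation gives uniqueness.

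(ii) The first $\max(p,q)$ states have heights below $R$, so they have the form $(k,0)$. The entry of $\mathscr H_{(a)}^{\,n}$ from $(k,0)$ to $(k',0)$ is $(F_{k+1}\cdots F_{k+n})_{0,0}$ if $n\equiv k'-k\pmod M$, and is zero otherwise.

(iii) Order the copies as $k,k+1,\dots,k+M-1$. The block of $I-\tau K$ complementary to copy $k$ is then unitriangular, and its Schur complement is $I-\tau^MC_k$. Thus

$$\det(I-\tau K)=\det(I-\tau^MC_k)\quad\text{for every }k. \tag{4.2}$$

Moreover, $n_k=\lfloor(N+R-\eta_k)/R\rfloor\ge m$, with equality when $\eta_k=R-1$. Let $C$ be the $m\times m$ block $C_k$ for one such $k$, and put $\mathcal P(y)=\det(yI-C)$, with $\mathcal P=1$ if $m=0$. Both determinant formulas follow from (4.2).

If $m\ge1$, apply Lemma 4.2 to the truncated factors, read cyclically from that copy. The real symmetric matrices

$$H_0:=H_m^{(0)}=X_mY_m,\qquad H_1:=H_m^{(M)}=X_mCY_m$$

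have positive leading principal minors, so they are positive definite. In particular, the square matrices $X_m,Y_m$ are invertible, and

$$Y_m^{-1}CY_m=H_0^{-1}H_1 .$$

Hence $C$ is similar to the positive definite matrix $H_0^{-1/2}H_1H_0^{-1/2}$. It is therefore diagonalizable with positive eigenvalues. These are simple because invertibility of $Y_m$ makes $e_0$ a cyclic vector for $C$. ∎

Theorem 4.3 contains [7, Theorems 6.2 and 6.13].

### 4.2. Transfer of one factor

Let $T_0=DU$ be the product of a list ending in an upper factor $U$, and put $T_1=UD$. The last nonzero entry in row $n$ of $T_i$ is in column $n+q$. A solution of $T_if=xf$ is therefore determined by $E_qf$, which may be chosen freely. Write it as $f=\boldsymbol B_i(x)E_qf$, with $\boldsymbol B_i$ a polynomial array. For any matrix $X$, put $X_{[r]}=E_rXE_r^{\mathsf T}$.

**Theorem 4.4 (Christoffel transformations).** *There is a unique $q\times q$ matrix polynomial $S$ with $U\boldsymbol B_0=\boldsymbol B_1S$. It has degree one and a leading coefficient of rank one, and*

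$$\det S(x)=cx\quad(c\neq0),\qquad \Psi_{T_1}U_{[p]}=S(x)\Psi_{T_0}.$$

*If $S_1,\dots,S_q$ correspond to the successive transfers of $U_1,\dots,U_q$ in (1.1), and $A=L_1\cdots L_p$, then $S_q\cdots S_1=xA_{[q]}^{-1}$. The transposed statements hold for lower factors.*

*Proof.* Only the last row of $E_qU$ reaches column $q$, and row $0$ of $T_0$ also ends there. Eliminating that entry gives

$$E_qU=WE_q+VE_qT_0, \tag{4.3}$$

where $W,V$ are constant $q\times q$ matrices and $V$ has exactly one nonzero entry. Put $S=W+xV$, so that $\deg\det S\le1$.

Since $UT_0=T_1U$, the factor $U$ maps $\ker(T_0-x)$ into $\ker(T_1-x)$. By (4.3), $S(x)$ is the matrix of this map in the coordinates $E_qf$. This proves $U\boldsymbol B_0=\boldsymbol B_1S$ and uniqueness. For $x\ne0$ the map is injective, because $DUf=xf$. For $x=0$ it annihilates the sequence $f_n=(-1)^nu_0\cdots u_{n-1}$. Hence $\det S=cx$ with $c\ne0$.

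Multiply (4.3) on the right by $T_0^nE_p^{\mathsf T}$ and use $UE_p^{\mathsf T}=E_p^{\mathsf T}U_{[p]}$. The result is the asserted identity of functionals:

$$\Psi_{T_1}(x^n)U_{[p]}=W\Psi_{T_0}(x^n)+V\Psi_{T_0}(x^{n+1}).$$

On $\ker(T-x)$ we have $U_q\cdots U_1f=xA^{-1}f$. Its first $q$ coordinates give $S_q\cdots S_1=xA_{[q]}^{-1}$.

Only nonvanishing of the entries on both diagonals of each factor was used, so the proof also applies to the transposed factors. ∎

With initial-condition matrices $\xi_i,\nu_i$, the functionals become $\xi_i^{-1}\Psi_{T_i}\nu_i^{-\mathsf T}$ and the multiplier becomes $\xi_1^{-1}S\xi_0$. The choice $\nu_1^{\mathsf T}=\nu_0^{\mathsf T}U_{[p]}^{-1}$ absorbs the constant right factor. This is the transformation of [7, Theorem 6.18 and Corollary 6.20], obtained without a maximal-degree hypothesis.

## 5. Conclusions

1. The refactorization theorem follows from two facts: an exchange raises one height by $R$, and the resulting factors depend only on the resulting word. The criterion $\max_k\eta_k<R$ applies to all $\binom{p+q}{p}$ initial words, including the $p+q$ cyclic ones.

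2. The height-block and $q$-state fractions are one identity at two block widths.

3. The radial measures and the finite star spectra come from the same Hankel determinants, taken for infinite and for truncated factors. The argument also shows that the nonzero eigenvalues are simple for every value of $\gcd(p,q)$.
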